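\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A Reed--Mallett--Brennan Rule for Adaptive Radar Detection under an Arbitrary Linear Covariance Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many training snapshots adaptive detection requires when the $N\times N$ covariance of the Gaussian disturbance lies in a given, arbitrary, linear space of matrices. The answer is a single number $\nu$ attached to that space, which equals $N-1$ in the unstructured case. First, for every sample size $n\ge C\log^3N$, the minimax loss in signal-to-interference-plus-noise ratio is shown to be $\min\{1,\nu/n\}$ up to universal constants, and $(1+o(1))\nu/n$ when $n\gg\nu+\log^3N$. No bound on the condition number is assumed, and $n$ may be far smaller than both $N$ and the number of parameters. Secondly, the limit is attained by a polynomial-time estimator, which combines decreasing diagonal loading with complex weights on the snapshots. Thirdly, this estimator yields detectors for the GMANOVA model with structured interference which have an exactly Constant False-Alarm Rate (CFAR), even if the assumed structure is wrong. Finally, for point-like targets, a matching converse is proved over all detectors.
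\end{abstract}

\begin{IEEEkeywords}
Adaptive Radar Detection, CFAR, GMANOVA, Structured Covariance, Sample Support, Minimax Theory.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Motivation and Related Works}

\IEEEPARstart{T}{he amount} of homogeneous training data is a basic limitation of adaptive radar. Reed, Mallett and Brennan (RMB) showed that a filter built from the sample covariance of $n$ snapshots loses, on average, a fraction $(N-1)/(n+1)$ of the Signal-to-Interference-plus-Noise Ratio (SINR) \cite{RMB}. Hence about $2N$ snapshots are needed for a $3$~dB loss. A similar requirement affects Kelly's detector \cite{Kelly} and its descendants.

Ciuonzo, De Maio and Orlando unified many of these detectors through a Generalized Multivariate Analysis of Variance model with interference (I-GMANOVA) \cite{CDO1,CDO2}. They derived seven statistics and proved that each is a function of the Maximal Invariant Statistic (MIS), hence CFAR. All seven need $n\ge N$. The simulations in \cite{CDO2} indicate that the choice among them matters mainly when training data are scarce.

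The usual remedy for scarce data is to exploit covariance structure (see the review \cite{Liu}). Many structures of interest are linear, such as persymmetric, Toeplitz, block-Toeplitz and banded matrices, or sums of known clutter components with unknown powers. Finite-sample results which do not involve the condition number are available when a group acts transitively on the model, as for persymmetry \cite{Nitzberg}, other symmetries \cite{STW} and Kronecker products \cite{FORW}. For a general linear structure there is no such group. Likelihood and covariance-matching estimators are then efficient as $n\to\infty$ with the model fixed \cite{Anderson,BLW,OSR}, and large gains at small $n$ have been observed numerically \cite{Fuhrmann}. However, the likelihood is not concave, and it may have no positive definite maximizer when $n<N$ \cite{FM}. The general guarantee of Zwiernik, Uhler and Richards for its maximization needs $n\simeq14N$ \cite{ZUR}. Recently, Cheng, Chen and Song have studied limits of finite training through the Fisher information, in particular for well-separated interferers of bounded power \cite{CCS}.

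Summarizing, the Cram\'er--Rao bound predicts the loss for very large $n$, but it does not say how large $n$ must be. A priori, the threshold could depend on the dimension, on the number of parameters, or on the dynamic range, which is very large in radar. To the best of our knowledge, no counterpart of the RMB rule is known for general linear structures.

\subsection{Summary of the Contributions and Paper Organization}

The contributions of this work are the following:
\begin{itemize}
\item We prove an RMB rule for \emph{every} linear structure (Thm.~\ref{thm:main}). Apart from an additive term of order $\log^3N$, the number of snapshots needed for a small prescribed loss is proportional to the worst-case Cram\'er--Rao coefficient $\nu$. There are no multiplicative logarithms and the constants are universal;
\item We give a polynomial-time estimator attaining the rule (Thm.~\ref{thm:est}). It whitens the disturbance in all directions at once from $O(\nu+\log^3N)$ snapshots;
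\item We obtain exactly CFAR detectors for the I-GMANOVA model which do not require $n\ge N$ (Thm.~\ref{thm:det}). For point-like targets and $\nu\ge1$, no detector has a worst-case power deficit of smaller order;
\item We evaluate $\nu$ in special cases. For instance, with unlimited dynamic range a tridiagonal covariance has the same $\nu$ as an unstructured one.
\end{itemize}

Several ingredients are borrowed. The basic update is Anderson's scoring step \cite{Anderson}. Improving a preconditioner in stages is a known device \cite{KLMMS,KLSU}. With fresh data at each stage, it would cost a number of batches growing with the condition number. We reuse three batches at all stages, and cancel the resulting bias with complex weights. These are related to Stefanski's use of imaginary noise \cite{Stefanski}, to the zeros studied by Szeg\H{o} \cite{Szego}, and to approximation by prescribed power sums \cite{Danchenko}. Logarithmic factors are avoided through a theorem of Bandeira, Boedihardjo and van Handel \cite{BBH}, and through an inequality for trilinear forms (Lem.~\ref{lem:tri}) whose proof adapts van Handel's interpolation method \cite{vH}. Compression before detection appears, e.g., in \cite{BVV}.

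Sec.~\ref{sec:prob} formulates the problem, Sec.~\ref{sec:design} constructs the detectors, and Sec.~\ref{sec:limits} states the rule. Special cases are treated in Sec.~\ref{sec:special} and conclusions are given in Sec.~\ref{sec:concl}. All proofs are collected in the supplementary sections.\footnote{\emph{Notation} - $|\cdot|$ is the Euclidean norm; $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms; $(\cdot)^\dagger$ is the adjoint, $\preceq$ the Loewner order and $\cond$ the condition number; $\err(P,R)\triangleq\|R^{-1/2}PR^{-1/2}-I\|$. Spaces of matrices carry the Frobenius inner product. A standard Gaussian in a real (resp. complex) space has independent $\mathcal N(0,1)$ (resp. $\mathcal{CN}(0,1)$) coordinates. The letters $c,C$ denote positive universal constants whose values may change; subscripts $\alpha,\rho$ indicate dependence on those parameters only.}

\section{Problem Formulation}\label{sec:prob}

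We consider the I-GMANOVA model of \cite{CDO2}, with the right subspace in canonical form. The data consist of $Z_c\in\mathbb C^{N\times M}$ and of $n$ signal-free snapshots $Z_s\in\mathbb C^{N\times n}$, and we test
\begin{equation}\label{eq:model}
\begin{cases}
\mathcal H_0:& Z_c=A_tB_t+N_c\\
\mathcal H_1:& Z_c=A_tB_t+A_rB+N_c
\end{cases}
\end{equation}
under the following assumptions:
\begin{itemize}
\item $[A_t\ A_r]\in\mathbb C^{N\times(t+r)}$ is known and has full column rank, while $B_t$ and $B$ are unknown;
\item the columns of $N_c$ and $Z_s$ are independent $\mathcal{CN}(0,R)$ vectors;
\item $R\succ0$ belongs to a known real linear space $\cL$ of Hermitian matrices, with $I\in\cL$ and $D\triangleq\dim\cL\ge2$.
\end{itemize}
The condition $I\in\cL$ can always be arranged by a known change of coordinates. For $2\le\kappa\le\infty$, let
\[
\cC_\kappa\triangleq\{R\in\cL:\ R\succ0,\ \cond(R)\le\kappa\}.
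\]
Thus $\cC_\infty$ is the whole model. Each $\cC_\kappa$ is closed under the loading $R\mapsto R+\tau I$, $\tau\ge0$.

Two figures of merit will be used. The SINR loss of a filter $w$ for a steering vector $s\neq0$, and its minimax value, are
\begin{equation}
\ell(w;R,s)\triangleq1-\frac{|w^\dagger s|^2}{(w^\dagger Rw)(s^\dagger R^{-1}s)},\qquad
L_n\triangleq\sup_s\ \inf_{w(\cdot)}\ \sup_{R\in\cC_\kappa}\E\,\ell(w(Z_s);R,s).
\end{equation}
For a point-like target ($r=M=1$, $t=0$, $A_r=s$), let $\rho=|B|^2s^\dagger R^{-1}s$. Put $q(\rho,x)\triangleq\Pr\{|\sqrt\rho+\xi|^2>x\}$ with $\xi\sim\mathcal{CN}(0,1)$. At false-alarm probability $\alpha$, the matched filter with known $R$ has power $q(\rho,\log\frac1\alpha)$. The minimax power deficit is
\begin{equation}
\delta_n\triangleq\sup_s\ \inf_\phi\ \sup_{R,B}\big[q(\rho,\log\tfrac1\alpha)-P_d(\phi)\big].
\end{equation}
Here $\phi$ ranges over \emph{all} detectors with $P_{fa}\le\alpha$ on $\cC_\kappa$. The last supremum is over $R\in\cC_\kappa$ and $B$ with SINR $\rho$.

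\subsection{Adaptive degrees of freedom for the considered problem}

Let $E_1,\dots,E_D$ be an orthonormal basis of the whitened structure $\cL_R\triangleq R^{-1/2}\cL R^{-1/2}$, and let $\cV_R$ be its complex span. We define
\begin{equation}\label{eq:nu}
\nu(R)\triangleq\max_{|u|=1}\sum_{i=1}^D|(I-uu^\dagger)E_iu|^2,\qquad
\nu_\kappa\triangleq\sup_{R\in\cC_\kappa}\nu(R).
\end{equation}
The sum in (\ref{eq:nu}) is the coefficient of $1/n$ which the Cram\'er--Rao bound predicts for the loss at $s=R^{1/2}u$. We also use
\[
\nu_*(R)\triangleq\sup_{\tau\ge0}\nu(R+\tau I),\qquad d(R)\triangleq\Big\|\sum_iE_i^2\Big\|,\qquad g(R)\triangleq\E\|G\|,
\]
where $G$ is standard Gaussian in $\cV_R$. None of these depends on the basis, and $\nu_*(R)\le\nu_\kappa$ on $\cC_\kappa$.

\begin{lem}\label{lem:nu}
For $R,R'\in\cC_\infty$:
(i) $1/N\le\nu(R)\le d(R)\le6\nu(R)$;
(ii) $\nu(R')\ge(1-C\err(R',R))\,\nu(R)$;
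(iii) $d(R)\le\cond(R)^2d(I)$;
(iv) $g(R)^2\le C(\nu(R)+\log^3N)$.
\end{lem}
\begin{IEEEproof}See Sec.~\ref{sec:elem}.\end{IEEEproof}

\section{Detectors Design}\label{sec:design}

\subsection{Complex-weighted sample covariance}

For a batch of $m$ snapshots $x_1,\dots,x_m$, define the weights $\omega_k\in\mathbb C$ and the non-Hermitian matrix $S$ by
\begin{equation}\label{eq:weights}
\prod_{k=1}^m(1+\omega_kz)=\sum_{j=0}^m\frac{z^j}{j!},\qquad S\triangleq\sum_{k=1}^m\omega_kx_kx_k^\dagger .
\end{equation}

\begin{lem}\label{lem:w}
We have $\sum_k\omega_k=1$ and $|\omega_k|\le4/m$. Moreover, $\E f(S)=f(R)$ for every polynomial $f$ of degree at most $m$ in the matrix entries (without their conjugates).
\end{lem}
\begin{IEEEproof}See Sec.~\ref{sec:elem}.\end{IEEEproof}

\subsection{Covariance estimator}

For an invertible $P$, let $\cG(P,S)$ be the matrix $Q$ in the complex span of $\cL$ which solves the $D\times D$ linear system
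\begin{equation}\label{eq:gls}
\Tr[HP^{-1}(S-Q)P^{-1}]=0\qquad\text{for all }H\in\cL .
\end{equation}
Fix $m\le n/5$. Split the snapshots into four batches of size $m$ and a fifth of size $n-4m$. Let $S_1,S_2,S_3$ be given by (\ref{eq:weights}) on the first three batches, and let $\bar S$ be the ordinary sample covariance of their union. Let $S_4,S_5$ be the ordinary sample covariances of the last two batches. With universal constants $C_*$ (large) and $c_*$ (small), the estimator is:
\begin{enumerate}
\item \emph{Initialization.} Set $\tau=C_*\Tr\bar S$ and $Q_1=Q_2=Q_3=\tau I$.
\item \emph{Sweep.} Simultaneously for $b=1,2,3$, with indices modulo $3$, set
\[
Q_b\leftarrow\cG(Q_{b-1},S_b)+\tau I .
\]
Put $P=(Q_1+Q_1^\dagger)/2$. If $P\succeq100\,\tau I$, go to Step 3. Otherwise multiply $\tau$ by $1-c_*/\sqrt N$ and repeat Step 2.
\item \emph{Refinement.} Output $\widehat R=\cG(\cG(P,S_4),S_5)$.
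\end{enumerate}
By convention $\widehat R=I$ if the procedure does not return a positive definite matrix.

\begin{thm}\label{thm:est}
Let $R\in\cC_\infty$ and $\Lambda\triangleq\nu_*(R)+\log^3(Nn)$, and suppose $C\Lambda\le m\le n/5$. With probability at least $1-e^{-\Lambda}$, the procedure stops after at most $C\sqrt N\log(N\cond R)$ sweeps and
\begin{equation}\label{eq:op}
\err(\widehat R,R)\le C\sqrt{\Lambda/n}.
\end{equation}
Furthermore, for every $s\ne0$,
\begin{equation}\label{eq:sharp}
\E\,\ell(\widehat R^{-1}s;R,s)\le\Big(1+C\frac mn+C\sqrt{\frac\Lambda m}\Big)\frac{\nu(R)}n .
\end{equation}
\end{thm}
\begin{IEEEproof}See Secs.~\ref{sec:pilot} and \ref{sec:upper}.\end{IEEEproof}

The choice $m=\lfloor n/5\rfloor$ requires no knowledge of $\nu_*$ or $\kappa$. It meets the hypothesis as soon as $n\ge C(\nu_*(R)+\log^3N)$, since $\log^3n$ is absorbed by enlarging $C$. The condition number appears only in the number of arithmetic operations, and only through its logarithm.

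\subsection{Decision statistic}

Compute $\widehat R$ from $\lceil n/2\rceil$ snapshots, taking $m$ as large as allowed. Let $Z_s'$ collect the other $n'\ge r$ snapshots. Let the columns of $F$ be a basis of the orthogonal complement of the range of $A_t$. We define
\begin{equation}
W\triangleq F(F^\dagger\widehat RF)^{-1}F^\dagger A_r,\qquad
T\triangleq Z_c^\dagger W\,(W^\dagger Z_s'Z_s'^\dagger W)^{-1}W^\dagger Z_c .
\end{equation}
The matrix $T$ is the MIS of \cite{CDO1} for the $r$-dimensional compressed data. Therefore each statistic of \cite{CDO2} can be applied to it, e.g., $\det(I+T)$ or $\Tr T$. The noncentrality matrices before and after compression are
\[
T_p\triangleq B^\dagger A_r^\dagger F(F^\dagger RF)^{-1}F^\dagger A_rB,\qquad
\widehat T_p\triangleq B^\dagger A_r^\dagger W(W^\dagger RW)^{-1}W^\dagger A_rB .
\]
The first is the induced maximal invariant of \cite{CDO1}.

\subsubsection*{CFARness and loss of the proposed detectors}

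\begin{thm}\label{thm:det}
(i) Under $\mathcal H_0$, the law of $T$ depends only on $(r,M,n')$. This holds for all $B_t$ and all $R\succ0$, whether or not $R\in\cL$.
(ii) Under $\mathcal H_1$ and given $\widehat R$, $T$ is distributed as the MIS of an $r$-dimensional problem with $n'$ secondary data and noncentrality $\widehat T_p$.
(iii) If $R\in\cC_\infty$ and $n\ge C\Lambda$, then with probability at least $1-e^{-c\Lambda}$, simultaneously for all $A_t,A_r,B$,
\[
(1-C\Lambda/n)\,T_p\preceq\widehat T_p\preceq T_p .
\]
\end{thm}
\begin{IEEEproof}See Sec.~\ref{sec:upper}.\end{IEEEproof}

\section{Performance Limits}\label{sec:limits}

The following theorem is the main result of the paper.

\begin{thm}[RMB rule for linear structures]\label{thm:main}
For every $\cL$, every $\kappa\in[2,\infty]$ and every $n\ge C\log^3N$,
\begin{equation}\label{eq:main}
c\min\{1,\nu_\kappa/n\}\le L_n\le C\min\{1,\nu_\kappa/n\}.
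\end{equation}
If in addition $n\ge C\nu_\kappa$, then
\begin{equation}\label{eq:const}
\Big|\frac{nL_n}{\nu_\kappa}-1\Big|\le C\Big(\frac{\nu_\kappa+\log^3(Nn)}n\Big)^{1/3}.
\end{equation}
Finally, for $0<\alpha<1$, $\rho>0$ and $n\ge C\log^3N$,
\begin{equation}\label{eq:deficit}
c_{\alpha,\rho}\min\{1,\nu_\kappa/n\}\le\delta_n\le C_{\alpha,\rho}\min\{1,(\nu_\kappa+1)/n\}.
\end{equation}
The upper bounds are attained by the procedures of Sec.~\ref{sec:design}.
\end{thm}
\begin{IEEEproof}See Sec.~\ref{sec:lower}.\end{IEEEproof}

The lower bound in (\ref{eq:deficit}) covers detectors which are neither invariant nor CFAR. Hence, for $\nu_\kappa\ge1$, exact CFARness over all covariance matrices does not change the order of the deficit.

\section{The Rule in Special Cases}\label{sec:special}

Both $\nu(R)$ and $d(R)$ increase when $\cL$ is enlarged, since an orthonormal basis can be extended. This is used repeatedly below.

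\subsection{Unstructured and Persymmetric Covariance}

If $\cL$ contains all Hermitian matrices, then $\sum E_i^2=NI$ and $\sum(u^\dagger E_iu)^2=1$. Hence $\nu_\kappa=N-1$, in agreement with \cite{RMB}. Persymmetric matrices are unitarily equivalent to real symmetric ones. For the latter, $\sum E_i^2=\frac{N+1}2I$ and $\sum(u^\dagger E_iu)^2=\frac12(1+|u^Tu|^2)$. Hence $\nu_\kappa=N/2$, which is the known factor of two \cite{Nitzberg}.

\subsection{Known Components with Unknown Powers}

Since $\|E_i\|\le1$, we always have $\nu_\infty\le D$. Thus $O(D+\log^3N)$ snapshots suffice for any combination of $D$ known covariance components, whatever their geometry and their powers. More generally, suppose $\cL\subseteq\bigoplus_j(\cL_j\otimes I_{b_j})$, where $\cL_j$ is a $D_j$-dimensional structure of $N_j\times N_j$ matrices. Whitening preserves this form, so that
\[
\nu_\infty\le\max_j\min\{N_j,D_j\}/b_j .
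\]

\subsection{Banded and Toeplitz Covariance}

Singular matrices in the model give lower bounds on $\nu_\infty$.

\begin{lem}\label{lem:bd}
Let $R_0\in\cL$ be positive semidefinite, with kernel spanned by a unit vector $u$. Then $\nu_\infty\ge\frac12\dim_{\mathbb R}\{Hu:\ H\in\cL,\ u^\dagger Hu=0\}$.
\end{lem}
\begin{IEEEproof}See Sec.~\ref{sec:elem}.\end{IEEEproof}

For banded matrices with $b\ge1$ superdiagonals, take the Laplacian of a path as $R_0$, so that $u$ is constant. Tridiagonal matrices $H$ already produce every vector $Hu\perp u$. Therefore $\nu_\infty=N-1$, exactly as without structure. On the other hand $d(I)\le2b+1$, so that $\nu_\kappa\le(2b+1)\kappa^2$ by Lem.~\ref{lem:nu}.

For Toeplitz matrices, take $R_0=I-uu^\dagger$ with $u$ constant. The kernel of $H\mapsto Hu$ consists of the circulants with zero row sum and has dimension $N-1$. Since $D=2N-1$, the space in Lem.~\ref{lem:bd} has dimension $N-1$. Toeplitz matrices are persymmetric, so $(N-1)/2\le\nu_\infty\le N/2$. On the other hand $d(I)\le2\sum_{k\le N}1/k$, so that $\nu_\kappa\le2\kappa^2(1+\log N)$.

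\section{Conclusions}\label{sec:concl}

We have shown that one number, $\nu_\kappa$, governs the training requirement of any linear covariance structure. It gives the order of the minimax SINR loss at all sample sizes above $C\log^3N$, and its exact leading constant when $n\gg\nu_\kappa+\log^3N$. The limit is attained in polynomial time and is compatible with exact CFARness in the I-GMANOVA model.

The range $n<C\log^3N$ is not settled here, and the converse for detectors concerns point-like targets only. The universal constants have not been optimized, and no numerical claim is made.

\section{Supplementary Material Organization}

Sec.~\ref{sec:ineq} establishes the Gaussian inequalities that we need, and Sec.~\ref{sec:elem} proves Lems.~\ref{lem:nu}, \ref{lem:w} and \ref{lem:bd}. Sec.~\ref{sec:pilot}, which is the core of the argument, analyzes the sweeps. Sec.~\ref{sec:upper} proves Thms.~\ref{thm:est} and \ref{thm:det}, and Sec.~\ref{sec:lower} proves Thm.~\ref{thm:main}.

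\section{Proofs of Useful Inequalities}\label{sec:ineq}

We use the following known facts, where $\xi,\xi'$ are independent standard Gaussians and $p$ is a seminorm. For (G1)--(G4), see \cite{LT,Pisier}.
\begin{itemize}
\item[(G1)] An $a$-Lipschitz real function of a complex $\xi$ exceeds its mean, or its median, by more than $av$ with probability at most $e^{-v^2}$.
\item[(G2)] The expected seminorm of a centered Gaussian vector is monotone in its covariance.
\item[(G3)] (Maurey--Pisier) For a Lipschitz map $f$, $\E\,p(f(\xi)-\E f)\le\frac\pi2\E\,p(Df(\xi)\xi')$.
\item[(G4)] (Sudakov and dual Sudakov) The set with support function $p$ is covered by $\exp(C(\E p(\xi))^2/\delta^2)$ Euclidean balls of radius $\delta$. The Euclidean unit ball is covered by as many $p$-balls of radius $\delta$.
\item[(G5)] (\cite[Thm.~1.2]{BBH}) For orthonormal Hermitian $N\times N$ matrices $E_i$ and real $\xi$, $\E\|\sum\xi_iE_i\|\le C(\|\sum E_i^2\|^{1/2}+\log^{3/2}N)$.
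\end{itemize}
Let $f$ be an $a$-Lipschitz map into a Euclidean space with standard Gaussian $G$, and let $p\le|\cdot|$. Then (G1)--(G3) give
\begin{equation}\label{eq:lip}
\Pr\{p(f(\xi)-\E f)>a\,(C\,\E p(G)+v)\}\le e^{-v^2}.
\end{equation}
We also use Kirszbraun's theorem: a Lipschitz map from a subset of a Euclidean space into another Euclidean space extends to the whole space with the same constant. A bound on its Euclidean norm is preserved by projecting the extension onto a ball.

\subsection*{A triangle inequality for trilinear forms}

\begin{lem}\label{lem:tri}
Let $\mathsf T$ be a trilinear form on real Euclidean spaces $V_1\times V_2\times V_3$, with standard Gaussians $\xi_1,\xi_2,\xi_3$. Then
\[
\E\|\mathsf T(\xi_1,\cdot,\cdot)\|\le C\big(\E\|\mathsf T(\cdot,\xi_2,\cdot)\|+\E\|\mathsf T(\cdot,\cdot,\xi_3)\|\big).
\]
\end{lem}

\begin{IEEEproof}
On $V=V_2\oplus V_3$ define a symmetric bilinear map with values in $V_1$ by
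\[
\mathsf B((y,z),(y',z'))=\tfrac12\big(\mathsf T(\cdot,y,z')+\mathsf T(\cdot,y',z)\big),
\]
and a seminorm by $[h]=\|\mathsf B(h,\cdot)\|$. Let $G$ be standard Gaussian in $V$. By homogeneity, it suffices to prove $\E\sup_{|h|\le1}\langle\xi_1,\mathsf B(h,h)\rangle\le C$ when $\E[G]=1$.

Fix $|h|\le1$. By equivalence of Gaussian moments,
\begin{equation}\label{eq:hs}
[h]\le\|\mathsf B(h,\cdot)\|_F\le C\,\E|\mathsf B(h,G)|\le C .
\end{equation}

\emph{Construction.} We define approximations $y_k$ of $h$, starting from $y_{-1}=0$. Given $y_{-1},\dots,y_{k-1}$, take for each $0\le j\le k$ the top $2^j$ right singular vectors of $\mathsf B(y_{j-1},\cdot)$ (all of them, if there are fewer). Let $P_k$ be the projection onto their span, and put $P_{-1}=0$. The ranges increase with $k$, and $P_k$ has rank at most $2^{k+1}$. Set
\[
p_k(v)=2^{k/2}[v]+\sum_{j=0}^k2^{k-j}|P_jv| .
\]
Let $h_k$ minimize $|v|^2+p_k(h-v)^2$, with minimum $\Phi_k\le1$, and let $\lambda_k=p_k(h-h_k)$. Since $p_{k+1}\ge\sqrt2p_k$, strong convexity gives
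\begin{equation}\label{eq:tel}
\Phi_{k+1}\ge\Phi_k+|h_{k+1}-h_k|^2+\tfrac12\lambda_{k+1}^2 .
\end{equation}
Optimality of $h_k$ gives $\langle h_k,v\rangle\le\lambda_kp_k(v)$ for all $v$. Thus $h_k\in\lambda_k\mathcal K_k$, where $\mathcal K_k$ has support function $p_k$.

The set $\mathcal K_k$ is the Minkowski sum of the set with support function $2^{k/2}[\cdot]$ and of the balls of radii $2^{k-j}$ in the ranges of the $P_j$. Cover the first summand at precision $1/4$ by (G4), and the $j$-th ball at precision $2^{j-k}/8$ by the volumetric bound. Since $\sum_{j\le k}2^j(k-j+1)\le C2^k$, this splits $\mathcal K_k$ into $\exp(C2^k)$ pieces of Euclidean diameter at most $1$. Each piece splits into $\exp(C2^k)$ pieces of $p_k$-diameter at most $1$: use the second part of (G4) at precision $2^{-k/2}/4$, and cover its image under $P_j$ at precision $4^{j-k}/8$. Choose one point in each final piece. The resulting net $\mathcal N_k$ depends only on $y_{-1},\dots,y_{k-1}$.

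Let $\bar\lambda_k$ be the least element of $\{1,2^{-1},\dots,2^{-k}\}$ which is at least $\lambda_k$. Choose $y_k\in\bar\lambda_k\mathcal N_k$ within $\bar\lambda_k$ of $h_k$, both for $|\cdot|$ and for $p_k$. As $h$ varies, $(y_0,\dots,y_k)$ takes at most $\exp(C2^k)$ values.

\emph{Increments.} Put $v_k=y_{k+1}-y_k$ and $a_k=|h_{k+1}-h_k|+\bar\lambda_k+\bar\lambda_{k+1}$. By (\ref{eq:tel}), $\sum a_k^2\le C$. Moreover,
\[
|v_k|\le a_k,\qquad p_k(v_k)\le2a_k,\qquad[h-y_k]\le2^{1-k/2}\bar\lambda_k .
\]
Let $\sigma_j$ be the norm of $\mathsf B(h,\cdot)$ restricted to $\ker P_{j-1}$. For $j\ge2$, $\sigma_j$ is at most the $2^{j-1}$-th singular value of $\mathsf B(h,\cdot)$ plus $2[h-y_{j-2}]$. Hence $\sum_j2^j\sigma_j^2\le C$ by (\ref{eq:hs}).

Write $v_k=\sum_{j\le k}(P_j-P_{j-1})v_k+(I-P_k)v_k$ and use $|P_jv_k|\le2^{j-k+1}a_k$. This gives
\[
|\mathsf B(h,v_k)|\le2a_k\sum_{j\le k+1}2^{j-k}\sigma_j .
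\]
The increment $b_k=\mathsf B(y_{k+1},y_{k+1})-\mathsf B(y_k,y_k)=\mathsf B(y_k+y_{k+1},v_k)$ therefore satisfies
\[
2^{k/2}|b_k|\le Ca_k\sum_{j\le k+1}2^{(j-k)/2}(2^{j/2}\sigma_j)+Ca_k^2 .
\]
The inequalities of Cauchy--Schwarz and Young yield $\sum_{k\ge0}2^{k/2}|b_k|\le C$. Also $|\mathsf B(y_0,y_0)|\le C$ and $\mathsf B(y_k,y_k)\to\mathsf B(h,h)$.

There are at most $\exp(C2^k)$ possible vectors $b_k$. By a union bound, there is a random variable $\zeta$ with $\E\zeta\le C$ such that $|\langle\xi_1,b_k\rangle|\le\zeta2^{k/2}|b_k|$ for all of them and all $k$. The boundedly many vectors $\mathsf B(y_0,y_0)$ are treated in the same way. Summing over $k$ concludes the proof.
\end{IEEEproof}

\subsection*{The empirical information form}

Fix $\cV=\cV_R$ and $g=g(R)$. For $Y\in\mathbb C^{N\times m}$ and $\Delta\in\mathbb C^{N\times N}$ define
\[
\tn Y\triangleq\sup_H\|HY\|_F,\qquad\Gamma(\Delta)\triangleq\sup_{H,H'}|\Tr(H'H\Delta)|,
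\]
where $H,H'$ range over the Frobenius unit ball of $\cV$. The space $\cV$ is closed under adjoints and contains $I$. In particular,
\begin{equation}\label{eq:norms}
\tn Y\le\|Y\|_F\le\sqrt N\,\tn Y .
\end{equation}
Suprema such as $\Gamma$ are usually bounded through a chaining functional \cite{KMR}, which here may lose a logarithmic factor. Lem.~\ref{lem:tri} avoids this loss.

\begin{lem}\label{lem:gram}
Let $\Xi$ be standard Gaussian in $\mathbb C^{N\times m}$, $0\preceq\Sigma\preceq I$ and $X=\Sigma^{1/2}\Xi$. Let $\Omega$ be diagonal with $\Tr\Omega=1$ and $\|\Omega\|\le4/m$, and put $\Delta=X\Omega X^\dagger-\Sigma$. If $0<\epsilon\le1$ and $m\ge C(g^2+1)/\epsilon^2$, then $\E\tn X\le2\sqrt m$. Moreover, with probability at least $1-2e^{-c\epsilon^2m}$,
\[
\tn X\le3\sqrt m\qquad\text{and}\qquad\Gamma(\Delta)\le\epsilon .
\]
\end{lem}

\begin{IEEEproof}
Let $X',\Xi'$ be independent copies. Apply Jensen's inequality, rotate $(X,X')$ by $45^\circ$, and use (G2):
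\[
\E\Gamma(\Delta)\le\E\Gamma(X\Omega X^\dagger-X'\Omega X'^\dagger)\le2\,\E\Gamma(X\Omega X'^\dagger)\le\frac8m\E\Gamma(\Xi\Xi'^\dagger).
\]
Given $\Xi'$, apply Lem.~\ref{lem:tri} to the form $(\Xi,H,H')\mapsto\Re\Tr(H'H\Xi\Xi'^\dagger)$. Setting $H=G$ leaves a bilinear form of norm at most $\|G\|\tn{\Xi'}$. Setting $H'=G$ leaves one of norm $\tn{G^\dagger\Xi'}$, whose mean given $G$ is at most $\|G\|\,\E\tn\Xi$ by (G2). Hence
\[
\E\Gamma(\Delta)\le Cg\,\E\tn\Xi/m .
\]
For $\Sigma=I$ and $\Omega=I/m$ we have $\tn\Xi^2\le m(1+\Gamma(\Delta))$. Thus $(\E\tn\Xi)^2\le m+Cg\,\E\tn\Xi$. It follows that $\E\tn X\le\E\tn\Xi\le2\sqrt m$ and, in the general case, $\E\Gamma(\Delta)\le\epsilon/8$.

By (G1), $\tn X\le3\sqrt m$ with probability at least $1-e^{-m}\ge3/4$. On this set, $\Gamma(\Delta)$ is a $(24/\sqrt m)$-Lipschitz function of $\Xi$. By Markov's inequality, its Lipschitz extension has a median at most $\epsilon/2$. The claim follows from (G1).
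\end{IEEEproof}

\section{Proofs of Lemmas \ref{lem:nu}, \ref{lem:w} and \ref{lem:bd}}\label{sec:elem}

\subsection*{Proof of Lemma \ref{lem:nu}}

(i) Clearly $\nu\le d$. Let $H\in\cL_R$ be traceless with $\|H\|_F=1$, and let $\gamma$ be the difference of its extreme eigenvalues. Include $H$ in the basis, and take as $u$ the normalized sum of two extreme unit eigenvectors. This gives $\gamma^2\le4\nu$. The variance of the eigenvalues is $1/N\le\gamma^2/4$, so $1/N\le\nu$. Also $\|H\|^2\le\gamma^2\le4\nu$. Taking $E_1=I/\sqrt N$, we obtain for every unit $u$
\[
\sum_i(u^\dagger E_iu)^2=\frac1N+\sup_H(u^\dagger Hu)^2\le5\nu ,
\]
and hence $d\le6\nu$.

(ii), (iii) Let $\Theta=R'^{-1/2}R^{1/2}$ have extreme singular values $s_-\le s_+$. The matrices $\Theta E_i\Theta^\dagger$ form a basis of $\cL_{R'}$, whose Gram matrix has spectrum in $[s_-^4,s_+^4]$. So the trace of a nonnegative quadratic form on $\cL_{R'}$ lies between $s_+^{-4}$ and $s_-^{-4}$ times the sum of its values on this basis. Hence $d(R')\le(s_+/s_-)^4d(R)$, which gives (iii). For (ii) we may assume that $\epsilon=\err(R',R)$ is small. Then $\Theta$ is within $C\epsilon$ of a unitary matrix $O$. Testing with $Ou$, where $u$ attains $\nu(R)$, gives $\sqrt{\nu(R')}\ge\sqrt{\nu(R)}-C\epsilon\sqrt{d(R)}$. Now use (i).

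(iv) Apply (G5) to the Hermitian and skew-Hermitian parts of $G$, and use (i).

\subsection*{Proof of Lemma \ref{lem:w}}

Suppose that $\sum_{j\le m}z^j/j!$ vanishes at some $|z|\le m/4$. Then
\[
e^{-m/4}\le|e^z|\le\sum_{j>m}\frac{|z|^j}{j!}\le\frac13\Big(\frac e4\Big)^m ,
\]
which is false. Hence $|\omega_k|\le4/m$. Taking logarithms in $\prod(1+\omega_kz)=e^z+O(z^{m+1})$ gives $\sum\omega_k=1$ and $\sum\omega_k^j=0$ for $2\le j\le m$.

A joint cumulant of order $j$ of the entries of $S$ equals $\sum_k\omega_k^j$ times the same cumulant for $x_1x_1^\dagger$. So all cumulants of the entries of $S-R$ of orders $1,\dots,m$ vanish, and the same holds for their moments.

\subsection*{Proof of Lemma \ref{lem:bd}}

Let $R=R_0+\tau I$ and $u^\dagger Hu=0$. As $\tau\to0$, $\sqrt\tau R^{-1/2}HR^{-1/2}$ tends to $vu^\dagger+uv^\dagger$. Here $v=R_0^{-1/2}Hu$, the inverse being taken on $u^\perp$. If $k$ is the dimension in the statement, choose $k$ matrices $H$ whose limits are orthonormal. Each limit contributes $|v|^2=1/2$ to the sum in (\ref{eq:nu}).

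\section{Analysis of the Sweeps}\label{sec:pilot}

\begin{lem}\label{lem:pilot}
Let $m\ge C(\nu_*(R)+\log^3N)$. With probability at least $1-e^{-cm}$, Step 2 stops within $C\sqrt N\log(N\cond R)$ sweeps and $\err(P,R)\le1/20$.
\end{lem}

This section proves the lemma. We show that, at every loading level, the sweep has a fixed point close to $R_\tau\triangleq R+\tau I$. We then show that the algorithm follows these fixed points. Throughout, $\eta$ is a sufficiently small universal constant. The symbol $C_0$ denotes constants independent of $\eta$, whereas $c,C$ may depend on it.

Write batch $b$ as $R^{1/2}\Xi_b$, with $\Xi_b$ standard Gaussian. Fix $\tau\ge0$ and apply the congruence by $R_\tau^{-1/2}$, under which (\ref{eq:gls}) is equivariant. Let $\Pi$ be the orthogonal projection onto $\cV=\cV_{R_\tau}$, and put
\[
\Sigma=RR_\tau^{-1},\qquad X_b=\Sigma^{1/2}\Xi_b,\qquad\Omega=\mathrm{diag}(\omega_k),\qquad\Delta_b=X_b\Omega X_b^\dagger-\Sigma .
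\]
Then $S_b+\tau I$ becomes $I+\Delta_b$. For a triple $Q\in\cV^3$, set $U_b=Q_{b-1}^{-1}$ and $\|Q\|_*=\max_b\|Q_b\|_F$. For $z\in\mathbb C$ define
\begin{equation}\label{eq:F}
\cF_z(Q)_b=Q_b+\Pi\big[U_b(I+z\Delta_b-Q_b)U_b\big].
\end{equation}
This map serves only in the analysis. Near $(I,I,I)$, the fixed points of $\cF_1$ are those of the sweep. We call $\|\cF_1(Q)-Q\|_*$ the \emph{residual} of $Q$.

We say that $Q$, together with the data, is \emph{$\lambda$-regular} if for each $b$:
\begin{itemize}
\item[(R1)] $\tn{X_b}\le3\lambda\sqrt m$ and $\Gamma(\Delta_b)\le\lambda\eta^2$;
\item[(R2)] $\|Q_b-I\|\le\lambda\eta^2$;
\item[(R3)] $\tn{(U_b-I)X_b}\le\lambda\eta\sqrt m$ and $\tn{(U_b^\dagger-I)X_b}\le\lambda\eta\sqrt m$.
\end{itemize}

\subsection{A deterministic estimate}

Let $(Q,X)$ and $(Q',X')$ be $4$-regular, let $|z|\le2$, and let $\cF_z'$ be formed with $X'$. We claim that
\begin{equation}\label{eq:two}
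\|\cF_z(Q)_b-\cF_z'(Q')_b\|_F\le\gamma\big(\|Q_b-Q_b'\|_F+\|Q_{b-1}-Q_{b-1}'\|_F\big)+\frac{C_0}{\sqrt m}\|X_b-X_b'\|_F,
\end{equation}
where $\gamma=C_0\eta\le1/8$.

Drop the index $b$ from $U,X,\Delta$. Put $H=Q_{b-1}-Q_{b-1}'$, $Y=UX$, $\tilde Y=U^\dagger X$ and
\[
\Psi=U\Delta U=Y\Omega\tilde Y^\dagger-U\Sigma U .
\]
Then $\cF_z(Q)_b-I=(Q_b-I)-\Pi[U(Q_b-I)U]+z\Pi\Psi$. By (R2), the first two terms together change by at most $C_0\eta^2(\|Q_b-Q_b'\|_F+\|H\|_F)$. For the last term, $U-U'=-U'HU=-UHU'$ yields the identity
\begin{equation}\label{eq:ident}
\Psi-\Psi'=U'(X-X')\Omega\tilde Y^\dagger+Y'\Omega(X-X')^\dagger U-U'H\Psi-\Psi'HU .
\end{equation}
Multiply by an arbitrary $H'\in\cV$ with $\|H'\|_F=1$, and take the trace. Since $\tn{\tilde Y},\tn{Y'}\le C_0\sqrt m$, the first two terms contribute at most $C_0\|X-X'\|_F/\sqrt m$.

The third term contributes $-\Tr(H'U'H\Psi)$. In this expression, replace $U'$ by $I$ and $U\Sigma U$ by $\Sigma$. By (R2), the error is at most $C_0\eta^2\|H\|_F$. Next replace $Y$ and $\tilde Y$ by $X$. By (R3), the error is at most $C_0\eta\|H\|_F$. What remains is $-\Tr(H'H\Delta)$, whose modulus is at most $4\eta^2\|H\|_F$ by (R1). The fourth term contributes $-\Tr(HUH'\Psi')$ and is bounded in the same way. This proves (\ref{eq:two}).

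We also note that $\|(U-U')X\|_F=\|U'HY\|_F\le C_0\sqrt m\|H\|_F$, and similarly for the adjoints. Consequently, for fixed data and $\lambda\le3$,
\begin{equation}\label{eq:ball}
Q\text{ is $\lambda$-regular},\ \ Q'\in\cV^3,\ \ \|Q'-Q\|_*\le\eta^3\quad\Longrightarrow\quad Q'\text{ is $(\lambda+1)$-regular}.
\end{equation}

\subsection{A fixed loading level}

Let $J=\lceil\log_2(4\sqrt N/\eta^3)\rceil$ and $\varrho_j=2-j/J$. Define $Q^0(z)=(I,I,I)$ and $Q^{j+1}(z)=\cF_z(Q^j(z))$. Let $\cE_j$ be the event that $Q^i(z)$ is $1$-regular for all $i\le j$ and $|z|\le\varrho_i$. We prove by induction that, for a constant $c_1>0$,
\begin{equation}\label{eq:ind}
\Pr(\cE_j^c)\le(j+1)e^{-c_1m},\qquad0\le j\le J .
\end{equation}
The case $j=0$ follows from Lem.~\ref{lem:gram} and Lem.~\ref{lem:nu}(iv). Assume (\ref{eq:ind}) for some $j<J$.

\emph{Lipschitz bounds.} Take two data sets in $\cE_j$ and $|z|\le\varrho_j$. Iterating (\ref{eq:two}) shows that $Q^{j+1}(z)$ is a $(C_0/\sqrt m)$-Lipschitz function of $(\Xi_1,\Xi_2,\Xi_3)$ on $\cE_j$.

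Suppose now that the data sets differ only in batch $b$, and let $\delta$ be the last term in (\ref{eq:two}). Induction on the iteration index bounds the differences of the components $b$, $b+1$, $b+2$ by $2\delta$, $4\gamma\delta$, $8\gamma^2\delta$, respectively. Since $b+2\equiv b-1$,
\begin{equation}\label{eq:three}
\|Q_{b-1}^{j+1}(z)-Q_{b-1}'^{\,j+1}(z)\|_F\le C_0\eta^2\|X_b-X_b'\|_F/\sqrt m .
\end{equation}
The factor $\eta^2$ is the reason for using three batches.

\emph{The bias.} Fix $b$ and let $f(z)=Q_b^{j+1}(z)-I$. There is a universal $c_0>0$ with the following property: if $\max_b\|z\Delta_b\|_F\le c_0$, then all iterates stay within $3c_0$ of $(I,I,I)$ in $\|\cdot\|_*$. This follows directly from (\ref{eq:F}) by induction. On this region the iterates are holomorphic in $(z\Delta_1,z\Delta_2,z\Delta_3)$. Hence $f(z)=\sum_{k\ge1}z^kf_k$ near $z=0$, where $f_k$ is a homogeneous polynomial of degree $k$ in the entries of the $\Delta_b$. Cauchy's estimate gives $\|f_k\|_F\le(C\max_b\|\Delta_b\|_F)^k$ for all data.

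For $1\le k\le m$, Lem.~\ref{lem:w} and the independence of the batches give $\E f_k=0$. Since $\|\Delta_b\|_F\le4\|\Xi_b\|_F^2/m+\sqrt N$, we also have $\E\|f_k\|_F^2\le(CN)^{2k}$. Therefore
\[
\|\E[f_k1_{\cE_j}]\|_F=\|\E[f_k1_{\cE_j^c}]\|_F\le(CN)^k\Pr(\cE_j^c)^{1/2}.
\]
On $\cE_j$, $f$ is holomorphic on a neighborhood of $|z|\le\varrho_j$, and $\|f\|_F\le CN$ on this disk by (\ref{eq:norms}). There, Cauchy's estimate gives $\|f_k\|_F\le CN\varrho_j^{-k}$. For $|z|\le\varrho_{j+1}$ and $k_0\le m$, splitting the series at $k_0$ yields
\[
\|\E[f(z)1_{\cE_j}]\|_F\le(CN)^{k_0}\Pr(\cE_j^c)^{1/2}+CNJe^{-k_0/(2J)}.
\]
Choose $k_0=\lceil C\log^2N\rceil$ to make the second term at most $\eta^2/16$. By (\ref{eq:ind}) and $m\ge C\log^3N$, so is the first.

\emph{Condition (R2).} Fix $|z|\le\varrho_{j+1}$. Extend $f(z)$ from $\cE_j$ to all data, keeping its Lipschitz constant and the bound $CN$. The mean of the extension has norm at most $\eta^2/8+CN\Pr(\cE_j^c)\le\eta^2/4$. Apply (\ref{eq:lip}) to the operator norm, recalling that $m\ge Cg(R_\tau)^2$. It follows that $\|f(z)\|\le\eta^2/2$ on $\cE_j$, outside an event of probability $e^{-cm}$.

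On $\cE_j$, Cauchy's estimate shows that $f$ is $CNJ$-Lipschitz in $z$ on $|z|\le\varrho_{j+1}$. A union bound over $b$ and over a net of $N^C$ values of $z$ gives (R2), with $\lambda=1$, on this disk.

\emph{Condition (R3).} Fix $b$, $z$ and $\theta\in[0,1]$, and put $U_\theta=(I+\theta(Q_{b-1}^{j+1}(z)-I))^{-1}$. Condition on the batches other than $b$. Let $\mathcal S$ be the set of $\Xi_b$ for which $\cE_j$ holds, $\|Q_{b-1}^{j+1}(z)-I\|\le\eta^2$ and $\tn{U_\theta X_b}\le5\sqrt m$. The set $\mathcal S$ is symmetric, and $\varphi=(U_\theta-I)X_b$ is an odd function of $\Xi_b$ on it. For two points of $\mathcal S$, with $H$ the difference in (\ref{eq:three}),
\[
\varphi-\varphi'=(U_\theta'-I)(X_b-X_b')-\theta\,U_\theta'HU_\theta X_b .
\]
By (\ref{eq:three}), $\varphi$ is $C_0\eta^2$-Lipschitz on $\mathcal S$. Extend it and take the odd part of the extension, which has mean zero. Apply (\ref{eq:lip}) with $p=\tn\cdot$ and $v=\sqrt m$, using $\E\tn\Xi\le2\sqrt m$. Outside an event of probability $e^{-m}$,
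\begin{equation}\label{eq:boot}
\Xi_b\in\mathcal S\quad\Longrightarrow\quad\tn\varphi\le C_0\eta^2\sqrt m\le\eta\sqrt m/2 .
\end{equation}

Take a union bound over $b$, the net of values of $z$, and a grid of values of $\theta$ with mesh $c/\sqrt N$. Suppose that $\cE_j$, (R2) and all these implications hold. At $\theta=0$ we have $\Xi_b\in\mathcal S$. Whenever $\Xi_b\in\mathcal S$, (\ref{eq:boot}) improves the bound on $\tn{U_\theta X_b}$ to $4\sqrt m$. Since $\|X_b\|_F\le3\sqrt{Nm}$, we then have $\Xi_b\in\mathcal S$ at the next grid point. So the bound in (\ref{eq:boot}) holds at $\theta=1$. The same argument applies to $U_\theta^\dagger$. Lipschitz continuity in $z$ then gives (R3), with $\lambda=1$, on $|z|\le\varrho_{j+1}$.

The events discarded in this step have total probability at most $N^Ce^{-cm}$, where $c$ depends neither on $j$ nor on $c_1$. Taking $c_1\le c/2$ proves (\ref{eq:ind}).

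On $\cE_J$, (\ref{eq:two}) gives $\|Q^{J+1}(1)-Q^J(1)\|_*\le2^{-J}\sqrt N$. Thus, with probability at least $1-e^{-cm}$, \emph{there is a $1$-regular triple with residual at most $\eta^3/4$}.

\subsection{All loading levels}

Given the $\Xi_b$, the whitened problem depends on $\tau$ only through the pair $(\Pi_\tau,\Sigma_\tau^{1/2})$. We show that this curve has length at most $N^C$, whatever $R$ is.

Work in an eigenbasis of $R$, with eigenvalues $\mu_a$. The entries of $\Sigma_\tau^{1/2}$ are monotone and lie in $[0,1]$. Let the columns of the $N^2\times D$ matrix $\mathsf L$ be a basis of $\cL$. Let $\mathsf M$ be diagonal with entries $((\mu_a+\tau)(\mu_{a'}+\tau))^{-1}$. Then
\[
\Pi_\tau=\mathsf M^{1/2}\mathsf L(\mathsf L^\dagger\mathsf M\mathsf L)^{-1}\mathsf L^\dagger\mathsf M^{1/2}.
\]
The real and imaginary parts of its entries lie in $[-1,1]$, and their squares are rational functions of $\tau$ of degree at most $CN^3$. Each part is therefore constant or takes every value at most $CN^3$ times. Its total variation is then at most $CN^3$, which proves the length bound.

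Hence there is a set of $N^C$ levels, including $\tau=0$, which approximates the curve within $\delta=c/N^2$ in operator norm. With probability at least $1-e^{-cm}$, the conclusion of the preceding subsection holds at all these levels. We work on this event from now on. The level $\tau=0$ gives $\|\Xi_b\|_F\le3\sqrt{Nm}$.

For an arbitrary $\tau$, take the triple at an approximating level and apply $\Pi_\tau$ to it. In Frobenius norm, this changes $Q_b$ by at most $C\sqrt N\delta$, $X_b$ by at most $C\sqrt{Nm}\,\delta$, and $\Delta_b$ by at most $CN\delta$. For fixed arguments, $\tn Y$ changes by at most $\delta\|Y\|_F$ and $\Gamma(\Delta)$ by at most $2\delta\|\Delta\|_F$. So the new triple is $2$-regular and has residual at most $\eta^3/2$.

By (\ref{eq:two}) and (\ref{eq:ball}), $\cF_1$ is a $\frac12$-contraction of the ball of radius $\eta^3$ around this triple into itself. Therefore, \emph{for every $\tau\ge0$ there is a $3$-regular fixed point $Q^*(\tau)$}. Again by (\ref{eq:two}), every $4$-regular $Q$ satisfies
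\begin{equation}\label{eq:res}
\|Q-Q^*(\tau)\|_*\le2\|\cF_1(Q)-Q\|_* .
\end{equation}

\subsection{Tracking the fixed points}

We prove that, before each sweep, the current triple satisfies $\|Q-Q^*(\tau)\|_*\le\eta^3$ in the coordinates of the current level.

\emph{Initialization.} With probability at least $1-e^{-cm}$ we have $\frac12\Tr R\le\Tr\bar S\le2\Tr R$. Since $\|S_b\|_F\le12\Tr\bar S$, the initial level has $\|\Sigma\|_F\le2/C_*$ and $\|\Delta_b\|_F\le14/C_*$. By (\ref{eq:res}), $(I,I,I)$ is within $28/C_*$ of $Q^*(\tau)$. The whitened initial matrices equal $I-\Sigma$. Thus the claim holds if $C_*\ge30/\eta^3$.

\emph{One sweep.} The operator $H\mapsto\Pi[U_bHU_b]$ on $\cV$ is within $1/2$ of the identity, so the updated triple $Q^+$ is well defined. Let $\tilde Q$ be $Q^*$ with its component $b-1$ replaced by $Q_{b-1}$. Then
\[
\Pi[U_b(Q_b^+-Q_b^*)U_b]=\cF_1(\tilde Q)_b-\cF_1(Q^*)_b .
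\]
By (\ref{eq:two}) and (\ref{eq:ball}), $\|Q^+-Q^*\|_*\le2\gamma\eta^3\le\eta^3/4$.

\emph{Change of level.} Let $\tau'=(1-c_*/\sqrt N)\tau$ and $\Theta=R_{\tau'}^{-1/2}R_\tau^{1/2}$. Then $0\preceq\Theta^2-I\preceq(2c_*/\sqrt N)I$. In the new coordinates, $X_b$ becomes $\Theta X_b$ and $Q^*(\tau)$ becomes $\bar Q=\Theta Q^*(\tau)\Theta$, with inverses $\bar U_b=\Theta^{-1}U_b\Theta^{-1}$. We have
\[
(\bar U_b-I)\Theta X_b=\Theta^{-1}(U_b-\Theta^2)X_b,\qquad\tn{\Theta^{-1}Y}_{\tau'}\le\|\Theta\|\,\tn Y_\tau ,
\]
and $\|(\Theta^2-I)X_b\|_F\le C_0c_*\sqrt m$. The same relations hold for the adjoints. So $\bar Q$ is $4$-regular at level $\tau'$ if $c_*$ is small.

The triple $\bar Q$ solves the equations with loading $\tau$. Its residual at level $\tau'$ is therefore
\[
\max_b\|\Pi_{\tau'}[\bar U_b(\Theta^2-I)\bar U_b]\|_F\le C_0c_* .
\]
By (\ref{eq:res}), $\|\bar Q-Q^*(\tau')\|_*\le\eta^3/2$ if $c_*$ is small. Since $\|\Theta\|^2\le2$, the updated triple is within $\eta^3/2$ of $\bar Q$. This proves the claim at level $\tau'$.

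\emph{Stopping.} After each sweep, (R2) gives $\err(P,R_\tau)\le4\eta^2\le1/100$. If $P\succeq100\tau I$, then $\tau I\preceq0.0101R_\tau$, and hence $\err(P,R)\le1/20$. The stopping condition holds as soon as $\tau\le\lambda_{\min}(R)/200$. The initial level is at most $2C_*N\lambda_{\max}(R)$, which gives the bound on the number of sweeps. Lem.~\ref{lem:pilot} is proved.

\section{Proofs of Theorems \ref{thm:est} and \ref{thm:det}}\label{sec:upper}

\subsection*{One refinement}

Let $P\in\cL$ be fixed, with $\err(P,R)\le\epsilon\le1/20$. Let $S$ be the ordinary sample covariance of $k\ge C\Lambda$ snapshots $X$. Whiten by $R$, and put $U=P^{-1}$ and $H=\cG(P,S)-I\in\cL_R$. Then
\[
\Pi[UHU]=\Pi[U(S-I)U],
\]
and the operator on the left is within $3\epsilon$ of the identity. For Hermitian $H'$, the variance of $\Tr(H'S)$ is $\|H'\|_F^2/k$. So $H$ has mean zero, and its covariance operator on $\cL_R$ is at most $(1+C\epsilon)/k$ times the identity. For every unit $u$, it follows that
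\begin{equation}\label{eq:var}
\E|(I-uu^\dagger)Hu|^2\le(1+C\epsilon)\,\nu(R)/k .
\end{equation}

By Lem.~\ref{lem:gram}, (G1) and (G2), the set $\{\tn{UX}\le4\sqrt k\}$ has probability at least $1-e^{-k}$. On it, $H$ is $(C/\sqrt k)$-Lipschitz in $X$ and $\|H\|_F\le CN$. Since $\E H=0$ and $\E\|H\|_F^2\le CN^2$, the bounded Lipschitz extension has a mean of norm at most $CNe^{-k/2}\le k^{-1/2}$. By (\ref{eq:lip}) with $v^2=4\Lambda$,
\begin{equation}\label{eq:ref}
\Pr\{\|H\|>C\sqrt{\Lambda/k}\}\le2e^{-4\Lambda}.
\end{equation}

\subsection*{Proof of Theorem \ref{thm:est}}

Apply Lem.~\ref{lem:pilot}, and then apply (\ref{eq:ref}) conditionally to batches $4$ and $5$. Outside an event of probability $e^{-3\Lambda}\le(Nn)^{-3}$, the first refinement has error at most $\epsilon=C\sqrt{\Lambda/m}\le1/20$ and the second satisfies (\ref{eq:op}).

In whitened coordinates, let $u$ be the unit steering vector and $w=(I+H)^{-1}u$. The loss is the squared distance from $u$ to the line spanned by $w$. Writing $v=(I-uu^\dagger)Hu$, we have
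\[
u=(1+u^\dagger Hu)\,w+(I+H)^{-1}v .
\]
Hence $\ell\le|v|^2/(1-\|H\|)^2$. Now use (\ref{eq:var}) with $k=n-4m$. The exceptional event contributes at most $(Nn)^{-3}$, which is absorbed because $\nu(R)\ge1/N$. This proves (\ref{eq:sharp}).

\subsection*{Proof of Theorem \ref{thm:det}}

The matrix $W$ has rank $r$, satisfies $W^\dagger A_t=0$, and is independent of $(Z_c,Z_s')$. Condition on $W$, and multiply $W^\dagger Z_c$ and $W^\dagger Z_s'$ by $(W^\dagger RW)^{-1/2}$. This leaves $T$ unchanged. It produces two independent standard Gaussian matrices, the first shifted by a mean whose Gram matrix is $\widehat T_p$. This proves (i) and (ii).

Neither $W$ nor $T_p$ depends on the choice of basis $F$, so assume $F^\dagger RF=I$. Put $A=F^\dagger A_r$ and $V=F^\dagger\widehat RF$. Then $\|V-I\|\le\epsilon\triangleq\err(\widehat R,R)$. Fix a vector $x$ and let $a=ABx$, so that $x^\dagger T_px=|a|^2$. The number $x^\dagger\widehat T_px$ is the squared norm of the projection of $a$ onto the range of $V^{-1}A$. This range contains $V^{-1}a$. Kantorovich's inequality gives
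\[
|a|^2\ge x^\dagger\widehat T_px\ge\frac{(a^\dagger V^{-1}a)^2}{a^\dagger V^{-2}a}\ge(1-\epsilon^2)|a|^2 ,
\]
and (iii) follows from (\ref{eq:op}).

\section{Proof of Theorem \ref{thm:main}}\label{sec:lower}

Write $\epsilon_n=((\nu_\kappa+\log^3(Nn))/n)^{1/3}$.

\subsection{Upper bounds}

The upper bounds in (\ref{eq:main}) and (\ref{eq:deficit}) are trivial unless $n\ge C\nu_\kappa$. In that case, (\ref{eq:sharp}) gives the one in (\ref{eq:main}) with $m=\lfloor n/5\rfloor$, and the one in (\ref{eq:const}) with $m=\lceil n\epsilon_n\rceil$.

For (\ref{eq:deficit}), the test $T>\alpha^{-1/n'}-1$ has $P_{fa}=\alpha$. Given $\widehat R$, its power is $\E\,q(\rho(1-\ell),x_nV)$. Here $V$ is an average of $n'$ independent standard exponential variables, and
\[
x_n=n'(\alpha^{-1/n'}-1)=\log\tfrac1\alpha+O_\alpha(1/n).
\]
As a Poisson mixture of Gamma tails, $q$ has bounded derivatives $\partial_\rho q$, $\partial_xq$ and $\partial_x^2q$. By Taylor's formula, the deficit is at most $C\rho\,\E\ell+C_\alpha/n$.

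\subsection{A prior on the model}

We follow the van Trees method \cite{GL}. Let $0<\epsilon\le c$, and choose $R_1\in\cC_\kappa$ with $\nu(R_1)\ge(1-\epsilon)\nu_\kappa$. Put $R_0=R_1+5\epsilon\lambda_{\min}(R_1)I$. By Lem.~\ref{lem:nu}(ii),
\[
\nu\triangleq\nu(R_0)\ge(1-C\epsilon)\nu_\kappa .
\]
Every $R\in\cL$ with $\err(R,R_0)\le\epsilon$ belongs to $\cC_\kappa$. Indeed, $\frac{\kappa+5\epsilon}{1+5\epsilon}\cdot\frac{1+\epsilon}{1-\epsilon}\le\kappa$ for $\kappa\ge2$ and $\epsilon\le1/15$.

Whiten by $R_0$, and rotate so that the maximizer in (\ref{eq:nu}) is the first coordinate vector. Take this vector as $s$. Let $H_\theta=\sum\theta_iE_i$ for $\theta\in\mathbb R^D$, and partition
\[
R_\theta=I+H_\theta=\begin{bmatrix}r_{11}&r_{21}^\dagger\\r_{21}&R_{22}\end{bmatrix},\qquad
E_i=\begin{bmatrix}*&a_i^\dagger\\a_i&K_i\end{bmatrix}.
\]
Then $\sum|a_i|^2=\nu$ and $\sum K_i^2\preceq6\nu I$. Put $\beta=R_{22}^{-1}r_{21}$ and $\sigma^2=r_{11}-r_{21}^\dagger\beta$. Note that $\partial_i\beta=R_{22}^{-1}(a_i-K_i\beta)$. For $\|H_\theta\|\le\epsilon$ we therefore have
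\begin{equation}\label{eq:beta}
|\beta|\le2\epsilon,\qquad|\sigma^2-1|\le\epsilon,\qquad\sum_i|\partial_i\beta-a_i|^2\le C\epsilon^2\nu .
\end{equation}

Let $n_0=C(\nu+\log^3N)/\epsilon^2$ and $\chi(\theta)=\min\{1,(2-2\|H_\theta\|/\epsilon)_+\}$. Take the prior
\[
\pi(\theta)\propto\chi(\theta)^2e^{-n_0|\theta|^2/2}.
\]
By (G5), $\chi=1$ with probability at least $1/2$ under $\mathcal N(0,I/n_0)$. Also, $\chi$ is $(2/\epsilon)$-Lipschitz. Hence $4\int(\partial_v\sqrt\pi)^2\le C(\epsilon^{-2}+n_0)$ for every unit $v$. That is, the Fisher information matrix of $\pi$ is at most $Cn_0I$. The information matrix of one snapshot has entries $\Tr(R_\theta^{-1}E_iR_\theta^{-1}E_j)$ and is at most $(1-\epsilon)^{-2}I$.

Let $\varsigma_i$ be the derivative in $\theta_i$ of the joint log-density of $(\theta,Z_s)$. We conclude that
\begin{equation}\label{eq:fisher}
(\E\,\varsigma_i\varsigma_j)_{i,j}\preceq(1+C\epsilon)(n+Cn_0)I .
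\end{equation}

\subsection{Lower bound for filters}

Normalize an arbitrary filter as $w=(1,-\hat\beta^T)^T$. If $w^\dagger s=0$, the loss is $1$ and we put $\hat\beta=0$. Otherwise the loss is $e/(1+e)$, where
\[
e=(\hat\beta-\beta)^\dagger R_{22}(\hat\beta-\beta)/\sigma^2 .
\]
Let $\tilde\beta$ be the projection of $\hat\beta$ onto the ball of radius $2\epsilon$. In both cases, $\ell\ge(1-C\epsilon)|\tilde\beta-\beta|^2$. Integration by parts in $\theta$ and (\ref{eq:beta}) give
\[
\E\,\Re\sum_i\varsigma_i\,a_i^\dagger(\tilde\beta-\beta)=\E\,\Re\sum_ia_i^\dagger\partial_i\beta\ge(1-C\epsilon)\nu .
\]
By (\ref{eq:fisher}), $\E|\sum\varsigma_ia_i|^2\le(1+C\epsilon)(n+Cn_0)\nu$. The Cauchy--Schwarz inequality yields
\[
L_n\ge\frac{(1-C\epsilon)\,\nu_\kappa}{n+C(\nu_\kappa+\log^3N)/\epsilon^2}.
\]
A small constant $\epsilon$ completes (\ref{eq:main}), and $\epsilon=\epsilon_n$ completes (\ref{eq:const}).

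\subsection{Lower bound for detectors}

Fix a small constant $\epsilon$ and use the prior $\pi$ under both hypotheses. Under $\mathcal H_1$, let $B$ have modulus $\sigma\sqrt\rho$ and uniform phase. Split the primary vector into its first coordinate $y$ and the remainder $x$. The law of $(\theta,Z_s,x)$ is the same under both hypotheses. Given these variables, $y$ has under $\mathcal H_0$ the density $f_0$ of $\mathcal{CN}(\mu,\sigma^2)$, where $\mu=\beta^\dagger x$. Under $\mathcal H_1$ it has density
\[
f_1(y)=f_0(y)\,e^{-\rho}I_0(2\sqrt\rho\,|y-\mu|/\sigma),
\]
where $I_0$ is the modified Bessel function.

The level-$\alpha$ Neyman--Pearson test $\phi_{\mu,\sigma}=1\{f_1>\zeta f_0\}$ rejects outside the disk with center $\mu$ and radius $\varrho=\sigma\sqrt{\log(1/\alpha)}$. Here $\zeta$ depends only on $(\alpha,\rho)$. For a test $\psi(y)$ define the regret
\[
\mathcal R(\psi;\mu,\sigma)=\int(\phi_{\mu,\sigma}-\psi)(f_1-\zeta f_0)=\int|\phi_{\mu,\sigma}-\psi|\,|f_1-\zeta f_0| .
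\]
Given a detector with $P_{fa}\le\alpha$, let $\psi$ be the function of $y$ obtained by fixing $(Z_s,x)$. With $\bar P_d,\bar P_{fa}$ denoting averages over the prior,
\begin{equation}\label{eq:reg}
\E\,\mathcal R(\psi;\mu,\sigma)=q(\rho,\log\tfrac1\alpha)-\bar P_d-\zeta(\alpha-\bar P_{fa})\le q(\rho,\log\tfrac1\alpha)-\bar P_d .
\end{equation}

\emph{From a detector to an estimator.} For $|\mu|,|\mu'|\le2$ and $\sigma,\sigma'\in[\frac12,2]$, we claim that
\begin{equation}\label{eq:twopt}
\mathcal R(\psi;\mu,\sigma)+\mathcal R(\psi;\mu',\sigma')\ge c_{\alpha,\rho}|\mu-\mu'|^2 .
\end{equation}
Assume $\varrho'\ge\varrho$. Put $h=|\mu'-\mu|$ and $c'=\min\{\frac18,\frac{\varrho'}{16}\}$. Consider the points $\mu'+(\varrho'-v)e^{i\vartheta}$ with $c'h\le v\le2c'h$ and $|\vartheta-\arg(\mu'-\mu)|\le\pi/3$. They form a set of area at least $c_\alpha h$. They lie inside the second disk and outside the first, at distance at least $c'h$ from both circles. At such points $|\phi_{\mu,\sigma}-\psi|+|\phi_{\mu',\sigma'}-\psi|=1$. Both weights $|f_1-\zeta f_0|$ are at least $c_{\alpha,\rho}h$ there, since $I_0'>0$ on $(0,\infty)$. This proves (\ref{eq:twopt}).

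Let $(\hat\mu,\hat\sigma)$ be a measurable minimizer of $\mathcal R(\psi;\cdot,\cdot)$ over the above compact set. It is a function of $(Z_s,x)$. By (\ref{eq:twopt}),
\begin{equation}\label{eq:red}
\E\,\mathcal R(\psi;\mu,\sigma)\ge c_{\alpha,\rho}\,\E\big[|\hat\mu-\mu|^21\{|\mu|\le2\}\big].
\end{equation}

\emph{Estimating $\mu$.} Let $\Upsilon=\min\{1,(2-|\mu|)_+\}$, and let $\varsigma_i^x$ be the score of $x$. Define
\[
V=\sum_i(x^\dagger a_i)\big[\Upsilon(\varsigma_i+\varsigma_i^x)+\partial_i\Upsilon\big],
\]
which vanishes for $|\mu|>2$. Integration by parts in $\theta$ gives
\[
\Re\,\E[(\hat\mu-\mu)V]=\Re\,\E\Big[\Upsilon\sum_i(x^\dagger a_i)(\partial_i\beta)^\dagger x\Big]\ge(1-C\epsilon)\nu\ge\nu/2 .
\]
Here we used (\ref{eq:beta}), $\Pr\{|\mu|>1\}\le C\epsilon^2$ and $\E(\sum|a_i^\dagger x|^2)^2\le C\nu^2$.

It remains to bound the second moments of the three parts of $V$. Given $\theta$, $x$ is independent of $Z_s$. So the part containing $\varsigma_i$ contributes at most $C\nu(n+n_0)$, by (\ref{eq:fisher}). Since $|\partial_i\Upsilon|\le|(\partial_i\beta)^\dagger x|$, the part containing $\partial_i\Upsilon$ contributes at most $C\nu^2$.

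For the remaining part, write $x=R_{22}^{1/2}\xi$, $\tilde a_i=R_{22}^{1/2}a_i$ and $\tilde K_i=R_{22}^{-1/2}K_iR_{22}^{-1/2}$. Then $\varsigma_i^x=\xi^\dagger\tilde K_i\xi-\Tr\tilde K_i$. Given $\theta$, the decomposition into Hermite components of orders three and one gives
\[
\E\Big|\sum_i(\xi^\dagger\tilde a_i)\varsigma_i^x\Big|^2\le C\Big\|\sum_i\tilde a_i\otimes\tilde K_i\Big\|_F^2+\Big|\sum_i\tilde K_i\tilde a_i\Big|^2\le C\nu+C\nu^2 .
\]
The last step uses that the Gram matrix of the $\tilde K_i$ is at most $CI$, and that $\sum K_i^2\preceq6\nu I$.

Since $\nu\le n_0$, we obtain $\E|V|^2\le C\nu(n+n_0)$. By Cauchy--Schwarz, the expectation on the right of (\ref{eq:red}) is at least
\[
\frac{c\,\nu}{n+n_0}\ge c\min\{1,\nu_\kappa/n\}.
\]
Together with (\ref{eq:reg}), this proves the lower bound in (\ref{eq:deficit}) and completes the proof of Thm.~\ref{thm:main}.

\end{document}
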